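# Spherical and Non-Spherical Decay of the Fuzzy Monopole in String Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the decay of the fuzzy monopole in a D5/anti-D5 false vacuum without assuming spherical symmetry. Let $b$ be its dimensionless flux and $\kappa$ the weight of the magnetic energy outside the bubble. For $\kappa=0$, and more generally for $\kappa/b^3$ below a universal constant, we prove that the spherical bounce is the unique path of least action among all shapes, topologies and gauge fields, and that it has exactly one negative mode. For large $\kappa/b^3$, and in the whole metastable range of the model with the full exterior energy, the conclusion is reversed. A monopole made of $n\gg1$ D3 branes then emits one of them, with an exponent smaller than the spherical one by a factor $O(1/n)$. We also show that long tube-like bubbles are classically unstable.

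## 1 Introduction

If string theory has a landscape of metastable vacua, we need to know how long they live. Homogeneous nucleation can greatly overestimate the life-time, because a monopole can seed a bubble [1]. Kasai and Ookouchi [2] realized this idea in the Type IIB vacua of [3]. There, D3 branes stretched between D5 and anti-D5 branes (see also [4]) dissolve into the domain wall and form a finite bubble, the fuzzy monopole. They found the flux at which it becomes unstable and computed its tunneling exponent numerically. The same action describes the dielectric D2 brane [5], whose bounce was constructed by Hashimoto [6]. Later, Tsukahara [7] included the energy of the flux outside the bubble and computed the radial one-loop determinant. In these bounce calculations the radius is the only dynamical variable.

A bounce found within an ansatz determines the life-time only if no other path has smaller action. For homogeneous scalar theories this is guaranteed by the theorem of Coleman, Glaser and Martin [8], which reduces to the isoperimetric inequality for a thin wall [9]. There are extensions to finite temperature and to the counting of negative modes [10]. Recently, Jinno and Matake [11] proved symmetry along the worldvolume of a domain wall or a global string, assuming among other things that a constrained minimizer exists. Their argument does not cover monopoles, whose rotational symmetry is transverse to the worldline. The issue is a real one here, since the flux can move on the wall or leave it.

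Our first aim is to remove the ansatz. We use a family of actions with a parameter $\kappa$, which gives the model of [2] at $\kappa=0$ and that of [7] at $\kappa=1$. For $\kappa\le\theta b^3/240$, with $\theta>0$ a universal constant, we prove that the spherical bounce is the absolute minimum. In particular, the spherical exponent is exact in the models of [2, 6] throughout the metastable range.

Our second aim is to show that the ansatz can fail. For $\kappa\ge\min(2/3,\,1100\,b^3)$ and large $n$, we construct a path of much smaller action, on which a single D3 brane tunnels out. For $\kappa=1$ the exponent obeys

$$B\le \frac{96\,b^4}{\pi n}\,B_{O(4)} ,$$

whereas the spherical exponent is a fraction of the homogeneous one, $B_{O(4)}$, that does not depend on $n$. The change of behavior thus occurs at $\kappa\sim b^3$.

In section 2 we give the action and define the exponent. In section 3 we review the spherical solution. In section 4 we bound the energy of an arbitrary configuration, and in section 5 we use this bound to determine the exponent. Section 6 treats the emission of a D3 brane, and section 7 the tubes proposed in [2]. Section 8 contains conclusions and discussions.

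## 2 Set-up of the action

In the geometry of [3], a D5 brane and an anti-D5 brane wrap homologous two-cycles. The domain wall is a D5 brane on the three-chain between them, and a D3 brane on the same chain is a monopole. As in [2, 7], we take the wall to be thin and rigidly wrapped, and we neglect gravity. With wall tension $T$ and vacuum energy difference $\Delta V$, the homogeneous bounce has

$$R_c=\frac{3T}{\Delta V},\qquad B_{O(4)}=\frac{27\pi^2T^4}{2\Delta V^3}.$$

We measure lengths in units of $R_c$ and actions in units of $4\pi TR_c^3=(8/\pi)B_{O(4)}$. Then $n$ D3 branes carry the charge

$$Q=b^2=\frac{\pi\alpha' n}{R_c^2}. \tag{2.1}$$

At fixed $b$, a bubble that is large in string units therefore has $n\gg1$.

Let $\Omega\subset\mathbb R^3$ be the bounded region of true vacuum at Euclidean time $\tau$. Its boundary has outward normal $\nu$ and normal velocity $v$. The field strength on the wall has a magnetic component $f$ and electric components $\mathbf e$ in an orthonormal frame. We also allow point-like D3 branes of charges $q_i$, of either sign, at positions $\mathbf x_i$ outside $\Omega$. Their worldlines may end on the wall. The Euclidean Dirac-Born-Infeld (DBI) Lagrangian is

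$$
\begin{aligned}
4\pi L={}&\int_{\partial\Omega}\sqrt{1+v^2}\sqrt{1+f^2+|\mathbf e|^2}\,dA+4\pi\sum_i|q_i|\sqrt{1+|\dot{\mathbf x}_i|^2}-3|\Omega|\\
&+3\kappa\int_{\mathbb R^3\setminus\Omega}\Big(\sqrt{1+|\mathbf B|^2+|\mathbf E|^2+(\mathbf E\cdot\mathbf B)^2}-1\Big)d^3x .
\end{aligned}\tag{2.2}
$$

The first term is $\sqrt{\det(g+F)}$ written in time slices. The second line is the action of the flux on the branes that have not yet annihilated. It is absent in [2]. For a single pair of total tension $\Delta V$ one has $\kappa=1$, and spherical configurations then give the action of [7]. We use $0\le\kappa\le1$ as an interpolation between the two models.

The exterior field strength is closed except on the D3 worldlines, and its pull-back is the field on the wall. Thus

$$\nabla\cdot\mathbf B=4\pi\sum_iq_i\,\delta^3(\mathbf x-\mathbf x_i),\qquad f=\mathbf B\cdot\nu,\qquad \frac1{4\pi}\int_{\partial\Omega}f\,dA+\sum_iq_i=Q, \tag{2.3}$$

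with $\mathbf B=O(|\mathbf x|^{-2})$ at infinity. For $\kappa=0$ only the last relation is needed. We take all data to be piecewise smooth away from the worldlines, and we assume that the critical points of $\tau$ have measure zero on the wall. The region $\Omega$ may have any number of components and handles, and its topology may change.

Define $\rho$ by $|\Omega|=4\pi\rho^3/3$, so that $4\pi\rho^2\dot\rho=\int v\,dA$. For $0<\sigma\le1$ we introduce

$$H_\sigma=\frac1{4\pi}\int_{\partial\Omega}\sqrt{\sigma^2+f^2}\,dA+\sum_i|q_i|+\frac{3\kappa}{4\pi}\int_{\mathbb R^3\setminus\Omega}\Big(\sqrt{1+|\mathbf B|^2}-1\Big)d^3x. \tag{2.4}$$

The static energy of a configuration is $\mathcal E=H_1-\rho^3$, and $L\ge\mathcal E$.

Let $E_0$ be the energy of the static monopole. An *escape path* is a history on $-\infty<\tau\le0$ that starts from the monopole and ends on a configuration with $\mathcal E\le E_0$ which is not a translate of the monopole. The decay rate is $\Gamma\sim e^{-B}$, with the many-dimensional WKB exponent [12]

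$$B=\frac8\pi B_{O(4)}\inf I,\qquad I=2\int_{-\infty}^0(L-E_0)_+\,d\tau , \tag{2.5}$$

where the infimum is over escape paths. The positive part has no effect under the barrier; it only prevents classically allowed regions from contributing negatively. It also has no effect on a solution of the equations of motion. Indeed, $L$ does not decrease when all time derivatives are scaled up, so conservation of Euclidean energy gives $L\ge E_0$. For any bounce with a turning point, $I$ is therefore the usual subtracted action.

## 3 Spherical fuzzy monopole

Let us collect the properties of spherical configurations. We define

$$h(r)=\sqrt{r^4+Q^2},\qquad c=\frac{r^2}{h},\qquad s=\frac Qh,\qquad D=\kappa+(1-\kappa)c,$$

$$\Phi(r)=3\kappa\int_r^\infty\big(h(t)-t^2\big)dt,\qquad \phi(r)=3\kappa\int_r^\infty s(t)\,dt .$$

Here $c^2+s^2=1$, and $c$ increases with $r$. The function $\Phi$ is the exterior energy and $\phi$ is the magnetic potential. For a ball with radial field,

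$$L=h\sqrt{1+\dot r^2}-r^3+\Phi,\qquad U\equiv h-r^3+\Phi,\qquad U'=\frac hr\,(2c^2-3rD). \tag{3.1}$$

Since $r^2=Qc/s$, we have $U'>0$ precisely when

$$Q<\frac{4c^3s}{9D^2}. \tag{3.2}$$

The right-hand side vanishes at $c=0$ and $c=1$. Its derivative $d\log/d\log c$ equals $3-c^2/s^2-2(1-\kappa)c/D$, which is strictly decreasing. It therefore has a single maximum, which we call $b_c^2$. One finds $b_c=\sqrt2/3$ for $\kappa=0$ and $b_c=48^{-1/4}$ for $\kappa=1$, in agreement with [2] and [7].

From now on $0<b<b_c$. Then $U$ decreases to a local minimum $E_0=U(r_0)$, rises to a maximum, and falls back through $E_0$ at a radius $r_1$. A subscript $0$ on $h,c,s,D$ denotes the value at $r_0$. At $r_0$ the logarithmic derivative above is positive, and $U'=0$. Using $D\ge c$, we obtain

$$s_0\ge\tfrac12,\qquad 2c_0^2=3r_0D_0,\qquad r_0\ge\tfrac32h_0,\qquad c_0\ge\tfrac32r_0\ge\tfrac94Q . \tag{3.3}$$

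We write $a$ for the value of $r_0$ at $\kappa=0$, which is the smaller root of $2r=3h(r)$. It satisfies

$$a=\tfrac13\sqrt{2-\sqrt{4-81b^4}},\qquad \tfrac32Q\le a\le r_0,\qquad c(a)=\tfrac32a,\qquad s(a)\ge\tfrac1{\sqrt2}. \tag{3.4}$$

With $y(r)=E_0+r^3-\Phi(r)$ we have $U-E_0=h-y$. The spherical bounce and its action are

$$|\dot r|=\frac{\sqrt{h^2-y^2}}{y},\qquad I_{\rm sph}=2\int_{r_0}^{r_1}\sqrt{h^2-y^2}\,dr . \tag{3.5}$$

## 4 Energy of a deformed monopole

We now minimize $H_\sigma$ at fixed volume and charge. The wall prefers a ball, while the exterior field prefers to spread the charge, so the answer is not evident.

To control this competition we use the theorem of Fusco and Julin [13], which has been applied to the nuclear liquid drop in [14]. It provides a universal constant $C_0$ with the following property. For every set $\Omega\subset\mathbb R^3$ of finite boundary area $A$ and volume $4\pi\rho^3/3$, there is a choice of origin such that

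$$\int_{\partial\Omega}|\nu-\hat{\mathbf x}|^2dA\le C_0(A-4\pi\rho^2).$$

With $r=|\mathbf x|$, the left-hand side equals $2A-4\int_\Omega r^{-1}$. Moreover $\int_\Omega 2/r\le4\pi\rho^2\le A$. Setting $\theta=\min(1,2/C_0)$, we get

$$A\ge4\pi\rho^2+\theta\Big(4\pi\rho^2-\int_\Omega\frac2r\,d^3x\Big). \tag{4.1}$$

Throughout sections 4 and 5 we assume

$$\kappa\le\frac{\theta\,b^3}{240}. \tag{4.2}$$

Put $Y=\sqrt{\sigma^2\rho^4+Q^2}$ and $\gamma=\sigma\rho^2/Y$. We claim that

$$H_\sigma\ge Y+\Phi(\rho)\qquad\text{if}\quad\kappa=0\quad\text{or}\quad\min(\gamma^2,\sigma\gamma)\ge\tfrac3{10}b^4 . \tag{4.3}$$

Equality holds only for a ball with uniform $f$, no point charges and, when $\kappa>0$, a radial exterior field.

For $\kappa=0$, apply the triangle inequality to the vectors $(\sigma,f)\,dA/4\pi$ and $(0,q_i)$. It gives $H_\sigma\ge\sqrt{\sigma^2(A/4\pi)^2+Q^2}$. The isoperimetric inequality then gives (4.3) and its equality case.

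For $\kappa>0$ we choose the origin as in (4.1). The proof has two steps: we first eliminate the gauge field, and then minimize over shapes.

**Elimination of the gauge field.** Let $\eta=6\kappa b$. In terms of $t=r/b$ we have $s=(1+t^4)^{-1/2}$ and $c=t^2s$, from which

$$0\le\phi\le\eta,\qquad r|\phi'|\le\eta,\qquad r^2|\phi''|\le\eta,\qquad 3\kappa r^2c'\le\eta . \tag{4.4}$$

By (4.2) and the hypothesis in (4.3), $\eta\le\frac{\theta}{12}\min(\gamma^2,\sigma\gamma)$. Define

$$\lambda=\frac QY+\phi(\rho),\qquad m(r)=\lambda-\phi(r),\qquad w=\sqrt{1-m^2},\qquad w_*=\inf_r w .$$

Since $|m-Q/Y|\le\eta$, we have $1-m^2\ge\gamma^2-3\eta\ge\gamma^2/2$. Hence $|m|<1$, and

$$6\eta\le\theta w_*^2,\qquad \eta<\theta\sigma w_* . \tag{4.5}$$

The Cauchy-Schwarz inequality gives, pointwise,

$$\sqrt{\sigma^2+f^2}\ge\sigma w+mf,\qquad |q_i|\ge mq_i,\qquad \sqrt{1+|\mathbf B|^2}\ge c+s\,\hat{\mathbf x}\cdot\mathbf B . \tag{4.6}$$

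Because $3\kappa s\,\hat{\mathbf x}=-\nabla\phi$, integration by parts with (2.3) yields

$$\frac{3\kappa}{4\pi}\int_{\mathbb R^3\setminus\Omega}s\,\hat{\mathbf x}\cdot\mathbf B\,d^3x=\frac1{4\pi}\int_{\partial\Omega}\phi f\,dA+\sum_iq_i\phi(|\mathbf x_i|). \tag{4.7}$$

As $m+\phi=\lambda$ is constant, the terms linear in the charges add up to $\lambda Q$. Thus

$$H_\sigma\ge\lambda Q-\frac{3\kappa}{4\pi}\int_{\mathbb R^3}(1-c)\,d^3x+\frac{J(\Omega)}{4\pi},\qquad J(\Omega)=\sigma\int_{\partial\Omega}w\,dA+3\kappa\int_\Omega(1-c)\,d^3x . \tag{4.8}$$

For the centered ball, (4.6) is saturated exactly by $\mathbf B=Q\hat{\mathbf x}/r^2$ with no point charges. The right-hand side of (4.8) is then $Y+\Phi(\rho)$. It remains to show that this ball minimizes $J$.

**Minimization over shapes.** Write $w=w_*+(w-w_*)$. For the first part we use (4.1). For the second we use $1\ge\nu\cdot\hat{\mathbf x}$ and the divergence theorem. The result is

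$$J(\Omega)\ge4\pi\rho^2(1+\theta)\sigma w_*+\int_\Omega\chi\,d^3x,\qquad \chi=\sigma w'+\frac{2\sigma}{r}\big(w-(1+\theta)w_*\big)+3\kappa(1-c), \tag{4.9}$$

with equality for the centered ball. Now $w'=-mm'/w$ and $w''=-mm''/w-m'^2/w^3$. From (4.4) and (4.5),

$$w-w_*\le\frac\eta{w_*},\qquad r|w'|\le\frac\eta{w_*},\qquad r^2|w''|\le\frac{2\eta}{w_*} .$$

Therefore

$$
\begin{aligned}
r^2\chi'&=\sigma\big[r^2w''+2rw'-2(w-w_*)+2\theta w_*\big]-3\kappa r^2c'\\
&\ge\sigma\Big(2\theta w_*-\frac{6\eta}{w_*}\Big)-\eta\ \ge\ \theta\sigma w_*-\eta\ >\ 0 .
\end{aligned}
$$

At fixed volume, the integral of a strictly increasing radial function is minimized only by the centered ball. This proves (4.3).

**The region behind the barrier.** We next locate the possible end points of an escape path. For $\rho\ge a/2$, take $\sigma=1$. Then $\gamma=c(\rho)\ge c(a)/4\ge9Q/16$, so (4.3) applies and

$$\mathcal E\ge U(\rho)\qquad(\rho\ge a/2). \tag{4.10}$$

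For $\rho<a/2$ we drop the exterior energy and use the case $\kappa=0$. With $\bar U=h-r^3$, which decreases on $[0,a]$, this gives $\mathcal E\ge\bar U(a/2)$. By (3.4), $h\ge Q\ge\sqrt2a/3$, so

$$\bar U(a/2)-\bar U(a)\ge\int_{a/2}^{a/\sqrt2}3r^2\Big(1-\frac{\sqrt2\,r}{a}\Big)dr=\frac{7\sqrt2-8}{64}\,a^3>\frac{b^6}{11}.$$

On the other hand, $E_0\le U(a)\le\bar U(a)+\Phi(0)$. From $\sqrt{1+t^4}-t^2\le\min(1,1/2t^2)$ we find

$$\Phi(0)\le3\sqrt2\,\kappa b^3, \tag{4.11}$$

which is less than $b^6/48$ by (4.2). Hence $\mathcal E>E_0$ whenever $\rho<a/2$.

Together with (4.10) and its equality case, this shows that *every configuration with $\mathcal E\le E_0$ is either the monopole itself or has $\rho\ge r_1$.* In particular, the monopole is stable against deformation, fission and the loss of flux.

## 5 Decay rate without the spherical ansatz

Consider any escape path. By section 4, the continuous function $\rho(\tau)$ must cross the interval $(r_0,r_1)$. At each time when $\rho$ lies in this interval, we choose

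$$p=\frac{\sqrt{h^2-y^2}}{\rho^2},\qquad \sigma^2=1-p^2=\frac{y^2-Q^2}{\rho^4}, \tag{5.1}$$

with $h$ and $y$ evaluated at $\rho$. Then $Y=y$.

Let us check that (4.3) applies. We have $y(r_0)=h_0$ and $y'\ge3r^2$. Also, by (3.3),

$$h_0-Q=\frac{r_0^4}{h_0+Q}\ge\frac34r_0^3 .$$

Hence $y-Q\ge\frac34\rho^3$, so $0<\sigma\le1$, and

$$\gamma^2=1-\frac{Q^2}{y^2}\ge c_0^2\ge\frac{81}{16}b^4,\qquad \sigma\gamma=\frac{y^2-Q^2}{y\rho^2}\ge\frac{y-Q}{\rho^2}\ge\frac34r_0\ge\frac98b^2 .$$

Since $b<1$, both quantities exceed $\frac3{10}b^4$.

Now we drop the electric fields and the particle velocities from (2.2), which can only lower $L$. On the wall we use the Cauchy-Schwarz inequality in the form

$$\sqrt{1+v^2}\sqrt{1+f^2}\ge p|v|+\sqrt{\sigma^2+f^2}. \tag{5.2}$$

The same $p$ is used at every point of the wall, so the first term is controlled by the rate of change of the volume. With (4.3),

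$$L\ge p\rho^2|\dot\rho|+H_\sigma-\rho^3\ge p\rho^2|\dot\rho|+y+\Phi-\rho^3 .$$

By the definitions of $p$ and $y$, this reads

$$L-E_0\ge\sqrt{h(\rho)^2-y(\rho)^2}\;|\dot\rho| . \tag{5.3}$$

Integration over the crossing gives $I\ge I_{\rm sph}$, and the spherical bounce attains this value.

Suppose that $I=I_{\rm sph}$. Then $\rho$ crosses the interval monotonically, and all our inequalities are saturated at almost every time during the crossing. By (4.3), each slice is a ball with uniform flux and no point charges. The electric fields that enter $L$ vanish. Equality in (5.2) fixes $|v|=p\rho^2/y$, and equality in $\int|v|\ge|\int v|$ fixes a common sign. The center is therefore at rest and the radius obeys (3.5). This motion extends back to $\tau=-\infty$, so nothing precedes it.

We have proved our first main result. *For $0<b<b_c$ and $\kappa\le\theta b^3/240$,*

$$B=\frac{16}{\pi}B_{O(4)}\int_{r_0}^{r_1}\sqrt{h^2-y^2}\,dr . \tag{5.4}$$

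*Up to translations, every minimizing path coincides with the spherical bounce until it leaves the barrier.*

The same bound counts the negative modes. Take a smooth deformation of the full bounce, of size $\epsilon$ and of compact support in $\tau$, that does not change $\rho(0)$ at first order. Then $\rho(0)=r_1+O(\epsilon^2)$. Since $\ddot r(0)<0$, the deformed $\rho$ can exceed $r_1$ only by $O(\epsilon^2)$ and only for a time $O(\epsilon)$. We use (4.10) during that time and (5.3) otherwise. The integrand of (5.4) has a square-root zero at $r_1$, so the subtracted action is at least $I_{\rm sph}-O(|\epsilon|^3)$.

The second variation is thus non-negative on a subspace of codimension one, and there is at most one negative mode. There is at least one, because the radial zero mode $\dot r$ has a node. Hence *the bounce has exactly one negative mode among all fluctuations of the wall and the gauge field.*

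For $\kappa=0$ the result is explicit. Using $h(a)=2a/3$, the double root of $h^2-y^2$ can be factored out:

$$\frac{B}{B_{O(4)}}=\frac{16}\pi\int_a^{r_1}(r-a)\sqrt{r^2+\tfrac23ar+\tfrac13a^2-(r^2+ar+a^2)^2}\;dr . \tag{5.5}$$

Here $a$ is given by (3.4), and $r_1$ is the first zero of the quartic above $a$. The ratio tends to $1$ as $b\to0$. This integral, with both legs of the bounce included, is the one evaluated numerically in [2, 6]. It was previously only an upper bound on the exponent, and we now know it to be a lower bound as well.

## 6 Emission of a D3 brane

Let us turn to larger $\kappa$. The energy per unit charge needed to add flux to the monopole is

$$\mu=\frac{dE_0}{dQ}=s_0+\phi(r_0),$$

while a light D3 brane at infinity has energy $1$ per unit charge. If $\mu>1$, we expect emission by tunneling, as in Gamow's theory of $\alpha$ decay [15]. A related static instability is known for charged liquid drops [16].

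We first determine when $\mu>1$. Since $s=Qc/r^2$ and $c$ is increasing, (3.3) gives

$$\phi(r_0)>\frac{3\kappa Qc_0}{r_0}=\frac{2\kappa s_0c_0^2}{D_0},\qquad 1-s_0=\frac{c_0^2}{1+s_0}.$$

As $2s_0(1+s_0)\ge3/2$, we have $\mu>1$ whenever $D_0\le3\kappa/2$. This always holds for $\kappa\ge2/3$.

Suppose instead that $3\kappa/2<D_0\le\kappa+c_0$. Then $D_0<3c_0$, and equality in (3.2) at $r_0$ gives $c_0<81Q/2$. Hence $1-s_0\le\frac23c_0^2<1100\,b^4$. Also $r_0^2=Qc_0/s_0\le2b^2$ and $h\le(r+b)^2$, so $\phi(r_0)\ge3\kappa b^2/(r_0+b)\ge\kappa b$. Combining the two cases,

$$\mu>1\qquad\text{if}\qquad\kappa\ge\min\big(\tfrac23,\ 1100\,b^3\big). \tag{6.1}$$

Now fix $\kappa$ and $b$ with $\mu>1$, and let $q=Q/n$ be the charge of one D3 brane. The function $m(r)=\mu-\phi(r)$ increases from $m(r_0)=s_0$ and reaches $1$ at a finite radius $z_1$. We construct an escape path on which the wall stays at $r=r_0$.

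Let $\omega(\mathbf x)$ be the two-form whose magnetic field is $\mathbf x/|\mathbf x|^3$. Outside the bubble we take

$$F=(Q-q)\,\omega(\mathbf x)+q\,\omega\big(\mathbf x-\mathbf X(\tau)\big),\qquad \mathbf X=(0,0,z(\tau)). \tag{6.2}$$

The second term is a pull-back to space-time, so the Bianchi identity holds away from the worldline. While $z<r_0$, the point $\mathbf X$ is only an image charge that gathers flux toward one pole of the wall. For $z>r_0$ it is a D3 brane.

We choose $z=0$ at early times, and let it rise in a finite time to $r_0$, which it crosses with non-zero speed. It then follows

$$\dot z=\frac{\sqrt{1-m(z)^2}}{m(z)} \tag{6.3}$$

up to $z_1$. This takes a finite time because $m'(z_1)>0$. Finally it moves at unit speed to $z_1+\delta$, with $\delta>0$ fixed.

Let $\delta F$ be the difference between (6.2) and the static field, and put $\ell=|\mathbf x-\mathbf X|$. On and outside the wall, $|\delta F|\le Cq/\ell^2$ with $C$ independent of $q$. The field $\mathbf E$ is azimuthal and $\mathbf B$ has no azimuthal component, so $\mathbf E\cdot\mathbf B=0$. Both DBI integrands therefore have the form $\sqrt{1+|F|^2}$. This function differs from its linear approximation by at most $\min(|\delta F|^2/2,\,2|\delta F|)$.

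In the exterior, the remainder on each slice is bounded by a constant times

$$\int_0^\infty\min\Big(\frac{q^2}{\ell^4},\frac q{\ell^2}\Big)\ell^2\,d\ell=2q^{3/2}.$$

The same integral bounds the remainder over the three-dimensional worldvolume of the wall, because the worldline crosses it transversally. The path differs from the static one for a finite time, so the total remainder is $O(q^{3/2})$.

The linear terms follow from Gauss' law. They vanish for $z<r_0$. For $z>r_0$ the wall contributes $-qs_0$, and by (4.7) the exterior contributes $q\phi(z)-q\phi(r_0)$. Adding the action of the particle, we obtain

$$L-E_0=q\,\Theta(z-r_0)\Big[\sqrt{1+\dot z^2}-m(z)\Big]+\mathcal R,\qquad \int|\mathcal R|\,d\tau=O(q^{3/2}). \tag{6.4}$$

The same estimate on the final slice gives

$$\mathcal E-E_0=q\,[1-m(z_1+\delta)]+O(q^{3/2}).$$

This is negative for large $n$, so we do have an escape path.

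Along (6.3), the bracket in (6.4) equals $\sqrt{1-m^2}\,\dot z$. The last segment adds at most $q\delta$ to $I$, and $\delta$ is arbitrary. This proves our second main result. *If $\mu>1$, and in particular under (6.1), then at fixed $\kappa$ and $b<b_c$,*

$$\limsup_{n\to\infty}\ \frac{nB}{B_{O(4)}}\le\frac8\pi\,b^2\,\mathcal G,\qquad \mathcal G=2\int_{r_0}^{z_1}\sqrt{1-m^2}\,dr . \tag{6.5}$$

*Since $I_{\rm sph}>0$ does not depend on $n$, the true exponent is smaller than the spherical one by a factor $O(1/n)$.*

For $\kappa=1$ the bound can be made explicit. Here $m(r)\ge s_0+2s_0c_0^2(1-r_0/r)$, so

$$1-\frac{r_0}{z_1}\le\frac1{2s_0(1+s_0)}\le\frac23 .$$

Thus $z_1\le3r_0$, and $\mathcal G<4c_0r_0=6h_0\le12Q$. For all sufficiently large $n$ we obtain

$$B\le\frac{96\,b^4}{\pi n}B_{O(4)}=16\pi^3\alpha'^2\,\Delta V\,n . \tag{6.6}$$

Because $b^4<1/48$, this is less than $2B_{O(4)}/\pi n$. The last form in (6.6) does not contain the wall tension.

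Emission removes one D3 brane but leaves the false vacuum intact, so we should compare it with all paths that destroy the vacuum. Suppose $E_0<\max\bar U$, and let $a\le r_-<r_+$ be the roots of $\bar U=E_0$ that enclose the maximum. By (3.3), $r_0$ lies on the rising part of $\bar U$, and $\bar U(r_0)\le E_0$, so $r_0\le r_-$.

Drop the second line of (2.2), which is non-negative, and repeat (5.1)–(5.3) with $y=E_0+\rho^3$. This is allowed because $y\ge h(r_-)>Q$, and only the case $\kappa=0$ of (4.3) is needed. For every $\kappa$, any path on which the true vacuum grows to $\rho\ge r_+$ then satisfies

$$I\ge2\int_{r_-}^{r_+}\sqrt{h^2-(E_0+r^3)^2}\,dr>0, \tag{6.7}$$

independently of $n$. The assumption holds, for example, for all $\kappa\le1$ and $b\le1/4$, since (4.11) gives $E_0\le b^2+3\sqrt2\,b^3<4/27\le\max\bar U$. In this range, when $\mu>1$ and $n$ is large, emission has a parametrically smaller exponent than any path, spherical or not, that destroys the vacuum.

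## 7 Instability of the tube

Finally, let us consider the tubes of [2], for which $\kappa=0$. It was proposed there that dissolved fundamental strings turn the monopole into a torus, approximated by a straight periodic tube. The $O(2)$ symmetric exponent is proportional to the length, which suggests that a long tube is long-lived. That argument keeps the radius and the flux uniform along the tube. We now allow both to vary.

In this section lengths are in units of $2T/\Delta V$ and time is Lorentzian. The axisymmetric fields are $r(t,z)$, $A_\varphi=\psi(t,z)$ and $F_{tz}$. Their Lagrangian density is

$$\mathcal L=-r\sqrt{-\det\Gamma-F_{tz}^2}+r^2,\qquad \Gamma_{ij}=\eta_{ij}+\partial_ir\,\partial_jr+\frac{\partial_i\psi\,\partial_j\psi}{r^2}.$$

The equations of motion make $d=\partial\mathcal L/\partial F_{tz}$ constant. Eliminating $F_{tz}$ at fixed $d$ gives

$$\mathcal L=-\sqrt{r^2+d^2}\sqrt{-\det\Gamma}+r^2 .$$

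A uniform tube has $\psi=\beta z$, where $\beta$ is the parameter called $b$ in section 5 of [2]. Its energy density is

$$\mathcal U=M-x,\qquad M=\sqrt{\frac{u\,(x+d^2)}{x}},\qquad x=r^2,\qquad u=x+\beta^2,$$

and it is static when $M_x=1$. To quadratic order in the fluctuations,

$$\mathcal L=\frac M2\Big(\dot r^2+\frac{\dot\psi^2}{u}-\frac xu\,r'^2\Big)-\mathcal U(r,\psi'). \tag{7.1}$$

With $\xi=x/u$ and $\zeta=d^2/(x+d^2)$, direct differentiation gives

$$M_x=\frac{M(\xi-\zeta)}{2x},\qquad M_{xx}=\frac{M\,[4\zeta-(\xi+\zeta)^2]}{4x^2},$$

$$M_{\beta\beta}=\frac{M\xi^2}{x},\qquad M_{x\beta}^2=\frac{M^2\xi(1-\xi)(\xi+\zeta)^2}{4x^3}.$$

These combine into the identity

$$M_{xx}M_{\beta\beta}-M_{x\beta}^2=-\frac{M_x^2}{u}. \tag{7.2}$$

On any static tube, therefore, $\mathcal U_{rr}\mathcal U_{\beta\beta}-\mathcal U_{r\beta}^2=-4x/u$.

Take $\delta r$ and $\delta\psi'$ proportional to $\cos kz$, which preserves the total flux. The potential matrix of (7.1) has determinant

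$$\Big(\mathcal U_{rr}+\frac{Mxk^2}{u}\Big)\mathcal U_{\beta\beta}-\mathcal U_{r\beta}^2=\frac{x}{u^2}\Big[k^2(x+d^2)-4u\Big].$$

The kinetic matrix is positive, so there is a growing mode whenever $0<k^2<4u/(x+d^2)$. Restoring units, *every static tube of non-zero radius is classically unstable once its length exceeds*

$$L_c=\frac{2\pi T}{\Delta V}\sqrt{\frac{r^2+d^2}{r^2+\beta^2}} . \tag{7.3}$$

For $\beta=d=0$ this reduces to the Rayleigh-Plateau condition $kr<1$. The length diverges as $\Delta V\to0$ at fixed physical radius and fluxes, as it should for the supertube [17]. Thus the life-time of a tube cannot be made arbitrarily long by increasing its length.

## 8 Conclusions and discussions

We have studied the tunneling of the fuzzy monopole with the shape of the wall and the gauge field left free. For $\kappa\le\theta b^3/240$, which includes the model of [2], the spherical bounce is the unique minimizer and has a single negative mode. For $\kappa\ge\min(2/3,1100\,b^3)$, which includes the model of [7], a highly charged monopole emits a D3 brane with a parametrically smaller exponent. In that case the spherical bounce describes only a rare channel. Such a monopole is expected to discharge, so its initial charge is not a reliable measure of its catalytic effect. We have also found the length beyond which the tubes of [2] are classically unstable.

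Some questions remain open. The constant $\theta$ comes from [13] and is not explicit, although it is not needed for $\kappa=0$. We have located the crossover at $\kappa\sim b^3$ but have not found the exact boundary. Equation (6.5) is an upper bound, taken at fixed $b<b_c$. It does not exclude that the spherical channel dominates at a given $n$ very close to $b_c$, where $I_{\rm sph}$ vanishes. We have not determined the end point of the tube instability.

All our statements concern the thin-wall action (2.2) at leading semi-classical order. It would be interesting to derive the effective value of $\kappa$ when the exterior flux is screened or shared among many branes, since it decides which decay takes place. The inclusion of gravity and of a finite wall thickness is left for future work.
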